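# A short proof of the complex convexity theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove the complex convexity theorem of Gindikin and Krötz by integrating an explicit vector field on the maximal compact subgroup. Earlier proofs take as input the theorem that the complex crown lies in the complexified Iwasawa cell. Here that theorem comes out of the same computation.

## Introduction

Let $G/K$ be a Riemannian symmetric space of non-compact type, where $G$ is connected, semisimple and contained in a complexification $G_{\mathbb C}$. Fix an Iwasawa decomposition $G=NAK$. Let $\Sigma$ be the set of roots of $\mathfrak a=\operatorname{Lie}(A)$ and $\mathcal W$ the Weyl group. The *complex crown* of $G/K$, due to Akhiezer and Gindikin [AkGi90], is
$$\Xi=G\exp(i\Omega)K_{\mathbb C}/K_{\mathbb C},\qquad \Omega=\{X\in\mathfrak a:\ |\alpha(X)|<\tfrac\pi2\ \text{ for all }\alpha\in\Sigma\}.$$
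Much of the analysis on $\Xi$ rests on the inclusion
$$G\exp(i\Omega)\subseteq N_{\mathbb C}A_{\mathbb C}K_{\mathbb C},\tag{1}$$
which allows the Iwasawa projection $a\colon G\to A$ to be continued holomorphically to the crown. It was established in stages:

- for classical groups, by matrix computations (Krötz–Stanton [KrSt04], Gindikin–Matsuki [GiMa03]);
- for all groups, by means of a strictly plurisubharmonic function on $\Xi$ (Huckleberry [Hu02]);
- for all groups without complex analysis, by constructing an invariant real analytic function on $\Xi$ and minimizing it on double cosets (Matsuki [Ma03]).

Kostant [Kos73] showed that $\log a(K\exp X)$ is the convex hull $\operatorname{conv}(\mathcal WX)$ for every $X\in\mathfrak a$. The subject of this paper is the following counterpart for imaginary arguments, the main theorem of Gindikin and Krötz [GiKr02].

**Theorem A.** (Complex Convexity Theorem) *The Iwasawa projection extends holomorphically to $G\exp(i\Omega)K_{\mathbb C}$, and every $X\in\Omega$ satisfies*
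$$a(G\exp(iX))\subseteq A\exp(i\operatorname{conv}(\mathcal WX)).$$

We know of two proofs, and both start from (1). Gindikin and Krötz determine the critical points of the non-linear functions $k\mapsto\lambda(\operatorname{Im}\log a(k\exp iX))$, $\lambda\in\mathfrak a^*$. For this they need a rigidity lemma: if $X$ is regular and $k\exp(iX)\in NA_{\mathbb C}K_{\mathbb C}$, then $k$ normalizes $\mathfrak a$. Krötz and Otto [KrOt06a] use Poisson Lie groups, the Atiyah–Guillemin–Sternberg theorem and a convexity theorem for Lagrangian submanifolds [KrOt06b]. They also obtain the reverse inclusion, which is not part of Theorem A and is not treated here.

Our proof uses neither (1), nor the rigidity lemma, nor symplectic geometry, and it treats regular and singular $X$ alike. Given $k\in K$, we solve an ordinary differential equation on $K$ to get a path $k_t$ with $k_1=k$. The Iwasawa decomposition of $k_t\exp(itX)$ can then be written down, and it gives
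$$\operatorname{Im}\log a(k\exp(iX))=\int_0^1p_{\mathfrak a}(\operatorname{Ad}(k_t)X)\,dt,\tag{2}$$
where $p_{\mathfrak a}$ is the orthogonal projection onto $\mathfrak a$. The integrand lies in $\operatorname{conv}(\mathcal WX)$ by the elementary half of Kostant's *linear* convexity theorem, whose short proof we include. Beyond this, only basic structure theory is used.

Two earlier ideas are close to the argument. In the real case, Duistermaat [Du84] compared the Iwasawa projection with the linear projection by scaling $X$ and integrating a time-dependent vector field. Also, our Lemma 2.3 is an explicit form of the relation $i\mathfrak k\subseteq\mathfrak g+\operatorname{Ad}(\exp iX)\mathfrak k_{\mathbb C}$. In dual form, this relation is the key to Matsuki's proof of (1) [Ma03, Lemma 2]. What appears to be new is the differential equation (2.2) and the resulting formula (2).

Gindikin and Krötz applied Theorem A to invariant domains. For a non-empty open convex $\mathcal W$-invariant set $\omega\subseteq\Omega$ and $g\in G$, put
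$$\Xi(\omega)=G\exp(i\omega)K_{\mathbb C}/K_{\mathbb C},\qquad T(g,\omega)=gN_{\mathbb C}A\exp(i\omega)K_{\mathbb C}/K_{\mathbb C}.$$
For completeness, we recover their result in Section 3.

**Theorem B.** *For every such $\omega$:*

(i) $a(\Xi(\omega))=A\exp(i\omega)$.

(ii) *$\Xi(\omega)$ is the connected component of $\bigcap_{g\in G}T(g,\omega)$ that contains $G/K$.*

(iii) *$\Xi(\omega)$ is a Stein manifold.*

## 1. Notation

We regard $G_{\mathbb C}$ as a matrix group. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, with $\mathfrak a\subseteq\mathfrak p$. Let $\theta$ be the Cartan involution, extended complex linearly to $\mathfrak g_{\mathbb C}$, and let $\kappa$ be the Killing form. The groups $K_{\mathbb C}$, $A_{\mathbb C}$, $N_{\mathbb C}$ are the analytic subgroups with Lie algebras $\mathfrak k_{\mathbb C}$, $\mathfrak a_{\mathbb C}$, $\mathfrak n_{\mathbb C}$. The base point of $G_{\mathbb C}/K_{\mathbb C}$ is $x_o$.

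Put $\mathfrak b=\mathfrak n\oplus\mathfrak a$. We write $p_{\mathfrak a}$, $p_{\mathfrak b}$, $p_{\mathfrak k}$ for the projections given by the *Iwasawa* decomposition $\mathfrak g=\mathfrak n\oplus\mathfrak a\oplus\mathfrak k$, extended complex linearly. Thus $p_{\mathfrak b}+p_{\mathfrak k}=\mathrm{id}$. Since $\kappa(\mathfrak n+\mathfrak k,\mathfrak a)=0$, the projection $p_{\mathfrak a}$ is orthogonal.

We recall to what extent complex Iwasawa coordinates are unique. Suppose that $n\exp(Z)x_o=n'\exp(Z')x_o$ with $n,n'\in N_{\mathbb C}$ and $Z,Z'\in\mathfrak a_{\mathbb C}$. Write $\exp(-Z')n'^{-1}n\exp(Z')=\exp V$ with $V\in\mathfrak n_{\mathbb C}$. Then $\exp(V)\exp(Z-Z')$ lies in $K_{\mathbb C}$, so its adjoint action commutes with $\theta$:
$$e^{\operatorname{ad}V}e^{\operatorname{ad}(Z-Z')}=e^{\operatorname{ad}\theta V}e^{-\operatorname{ad}(Z-Z')}.$$
In a basis adapted to the root spaces, the left side is upper triangular and the right side is lower triangular. Hence
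$$n=n'\qquad\text{and}\qquad\alpha(Z-Z')\in\pi i\mathbb Z\ \text{ for all }\alpha\in\Sigma.\tag{1.1}$$
If $Z,Z'\in\mathfrak a+i\Omega$, this forces $Z=Z'$. So
$$N_{\mathbb C}\times(\mathfrak a+i\Omega)\to G_{\mathbb C}/K_{\mathbb C},\qquad(n,Z)\mapsto n\exp(Z)x_o\tag{1.2}$$
is an injective holomorphic map between manifolds of equal dimension, and therefore biholomorphic onto an open set.

On this set, and on its preimage $N_{\mathbb C}A\exp(i\Omega)K_{\mathbb C}$ in $G_{\mathbb C}$, we define $\log a=Z$ and $a=\exp Z$. This extends the Iwasawa projection holomorphically. The ambiguity in (1.1) is discrete. Hence, on any connected subset containing $\mathbf 1$, the map $a$ is the only continuous choice of $A_{\mathbb C}$-component with $a(\mathbf 1)=\mathbf 1$.

## 2. The complex convexity theorem

By Section 1, the following statement contains both (1) and Theorem A.

**Theorem 2.1.** *If $X\in\Omega$, then*
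$$G\exp(iX)\subseteq N_{\mathbb C}\,A\exp(i\operatorname{conv}(\mathcal WX))\,K_{\mathbb C}.$$

We need two lemmas. The first is the elementary half of the linear convexity theorem [Kos73], proved by the classical argument of Hunt [Hun56].

**Lemma 2.2.** *If $X\in\mathfrak a$ and $Y\in\operatorname{Ad}(K)X$, then $p_{\mathfrak a}(Y)\in\operatorname{conv}(\mathcal WX)$.*

**Proof.** Let $H\in\mathfrak a$ be regular, and let $Y_0$ maximize $\kappa(\cdot,H)$ on $\operatorname{Ad}(K)X$. Then $\kappa(V,[Y_0,H])=\kappa([V,Y_0],H)=0$ for all $V\in\mathfrak k$. Since $[Y_0,H]\in\mathfrak k$, we get $[Y_0,H]=0$, and so $Y_0\in\mathfrak a\cap\operatorname{Ad}(K)X=\mathcal WX$. Thus
$$\kappa(p_{\mathfrak a}(Y),H)=\kappa(Y,H)\le\max_{w\in\mathcal W}\kappa(wX,H).$$
By continuity this holds for all $H\in\mathfrak a$, which is the assertion. ∎

The second lemma is Euler's formula. It is here that the bound $\pi/2$ enters.

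**Lemma 2.3.** *Let $X\in\Omega$. Then*
$$S(t,Y)=\tan(t\operatorname{ad}Y)\,p_{\mathfrak k}(Y)$$
*defines a smooth map from $[0,1]\times\operatorname{Ad}(K)X$ to the real Lie algebra $\mathfrak g$, and*
$$i\,p_{\mathfrak k}(Y)-S(t,Y)\in\operatorname{Ad}(\exp(itY))\,\mathfrak k_{\mathbb C}.\tag{2.1}$$

**Proof.** The eigenvalues of $D=t\operatorname{ad}Y$ lie in $(-\frac\pi2,\frac\pi2)$. So $\cos D$ is invertible on $\mathfrak g$, and $\tan D=\sin D\,(\cos D)^{-1}$ is smooth in $(t,Y)$. Since $D$ interchanges $\mathfrak k$ and $\mathfrak p$, the operator $\cos D$ preserves $\mathfrak k$, and hence so does its inverse. Now apply the identity
$$i-\tan D=e^{iD}\cdot i(\cos D)^{-1}$$
to $p_{\mathfrak k}(Y)$. ∎

Thus the imaginary element $ip_{\mathfrak k}(Y)$ and the real element $S(t,Y)$ give the same tangent vector at $\exp(itY)x_o$. The $\mathfrak b$-part of a real element does not affect $\operatorname{Im}\log a$, and we cancel its $\mathfrak k$-part by letting $k$ move.

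**Proof of Theorem 2.1.** The right side of the claimed inclusion is left $NA$-invariant. It therefore suffices to show that it contains $k\exp(iX)$ for each $k\in K$.

Since $K$ is compact, the differential equation
$$\dot k_tk_t^{-1}=-p_{\mathfrak k}\big(S(t,\operatorname{Ad}(k_t)X)\big),\qquad k_1=k,\tag{2.2}$$
has a solution $k_t\in K$ on all of $[0,1]$. Put
$$Y_t=\operatorname{Ad}(k_t)X,\qquad S_t=S(t,Y_t),\qquad u_t=k_t\exp(itX)=\exp(itY_t)k_t.$$
Then
$$\dot u_tu_t^{-1}=iY_t-p_{\mathfrak k}(S_t)=\underbrace{p_{\mathfrak b}(S_t+iY_t)}_{\in\,\mathfrak b_{\mathbb C}}+\underbrace{ip_{\mathfrak k}(Y_t)-S_t}_{\in\,\operatorname{Ad}(u_t)\mathfrak k_{\mathbb C}\ \text{by (2.1)}}.$$
Let $b_t\in N_{\mathbb C}A_{\mathbb C}$, $0\le t\le1$, be the solution of the linear equation
$$\dot b_t=p_{\mathfrak b}(S_t+iY_t)\,b_t,\qquad b_0=\mathbf 1.\tag{2.3}$$
The path $c_t=b_t^{-1}u_t$ starts at $k_0\in K$ and satisfies
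$$c_t^{-1}\dot c_t=\operatorname{Ad}(u_t)^{-1}\big(\dot u_tu_t^{-1}-\dot b_tb_t^{-1}\big)\in\mathfrak k_{\mathbb C}.$$
So it stays in $K_{\mathbb C}$, and $k\exp(iX)=u_1\in b_1K_{\mathbb C}$.

Finally, apply the homomorphism $N_{\mathbb C}A_{\mathbb C}\to A_{\mathbb C}$ to (2.3). Since $A_{\mathbb C}$ is abelian, we obtain
$$b_1\in N_{\mathbb C}\exp\Big(\int_0^1p_{\mathfrak a}(S_t)\,dt\Big)\exp\Big(i\int_0^1p_{\mathfrak a}(Y_t)\,dt\Big).$$
The first integral lies in $\mathfrak a$, because $S_t$ is real. The second lies in $\operatorname{conv}(\mathcal WX)$ by Lemma 2.2. This proves the theorem, together with formula (2). ∎

**Remark 2.4.** For $G=\mathrm{SL}(2,\mathbb R)$, formula (2) can be checked by hand. Take $H=\operatorname{diag}(1,-1)$ and $X=xH$ with $|x|<\frac\pi4$, and write
$$Y_t=x\begin{pmatrix}\cos\varphi_t&\sin\varphi_t\\ \sin\varphi_t&-\cos\varphi_t\end{pmatrix}.$$
Equation (2.2) gives $\dot\varphi_t=x\sin(2\varphi_t)\tan(2tx)$. The lower right entry of $u_tu_t^{\top}=\exp(2itY_t)$ shows that
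$$\operatorname{Im}\log a(u_t)=\tfrac12\arctan\big(\tan(2tx)\cos\varphi_t\big)\,H.$$
Its derivative in $t$ is $x\cos(\varphi_t)H=p_{\mathfrak a}(Y_t)$, as (2) predicts.

## 3. Applications

This section is not needed for Theorem A. It uses one further fact, namely that $\Xi$ is open in $G_{\mathbb C}/K_{\mathbb C}$ [AkGi90, Proposition 4]. In [GiKr02], part (ii) of Theorem B is derived with the help of a theorem of Barchini [Ba03]; we argue directly instead. The passage to an intersection over $K$, and from (ii) to (iii), follows [GiKr02], where it is credited to Akhiezer.

**Proof of Theorem B.** Write $T=T(\mathbf 1,\omega)$ and $I=\bigcap_{g\in G}gT$. By (1.2), the set $T$ is open and biholomorphic to $N_{\mathbb C}\times(\mathfrak a+i\omega)$. In particular, it is Stein.

(i) Since $\omega$ is convex and $\mathcal W$-invariant, Theorem 2.1 gives
$$A\exp(i\omega)x_o\subseteq\Xi(\omega)\subseteq T.$$
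Applying $a$ proves (i).

(ii) The set $T$ is $NA$-invariant, so $I=\bigcap_{k\in K}kT$. As $K$ is compact, $I$ is open. It contains $\Xi(\omega)$, because $\Xi(\omega)$ is a $G$-invariant subset of $T$.

If $g\exp(iX)x_o\in I$ with $g\in G$ and $X\in\Omega$, then $\exp(iX)x_o\in T$, and so $X\in\omega$ by the injectivity of (1.2). Hence $\Xi(\omega)=\Xi\cap I$ is open.

The set $C=NA\exp(i\omega)x_o\subseteq I$ is closed in $T$ by (1.2), and hence closed in $I$. Since the compact group $K$ acts on $I$, the set $\Xi(\omega)=KC$ is also closed in $I$. It is connected, and it contains $G/K$ because $0\in\omega$. This proves (ii).

(iii) Let $Q\subseteq I$ be compact, and let $Q'$ be the holomorphically convex hull of $KQ$ in $T$. This hull is compact. Suppose that $z$ lies in the holomorphically convex hull of $Q$ in $I$. Testing with the functions $y\mapsto f(ky)$, where $f$ is holomorphic on $T$ and $k\in K$, gives $kz\in Q'$ for all $k\in K$. So the hull of $Q$ is contained in the compact subset $\bigcap_{k\in K}k^{-1}Q'$ of $I$.

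Thus $I$ is a holomorphically convex open subset of the Stein manifold $T$. It is therefore Stein, and so is its component $\Xi(\omega)$. ∎
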